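\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{case}{Case}
\newtheorem{claim}{Claim}
\newcommand{\wh}{\widehat}
\newcommand{\bd}{\partial}
\newcommand{\mA}{\mathcal{A}}

\begin{document}

\title[Boundary slopes at distance at least four]
{Toroidal and Klein bottle boundary slopes at distance at least four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We list the orientable irreducible 3-manifolds that contain two essential
punctured tori with boundary slopes at distance $\Delta\geq4$. The manifold
may be toroidal or cabled, and nothing is assumed about the capped off tori.
For essential punctured Klein bottles we reduce the same problem to one about
exceptional fillings of one-cusped hyperbolic manifolds. The main step shows
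that, in a hyperbolic manifold, if a slope is at distance at least $3$ from
the boundary slope of an essential punctured torus and its filling is
irreducible and boundary irreducible, then every essential orientable surface
with that slope, of any genus, caps off to an essential surface.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ is a compact, connected, orientable, irreducible 3-manifold
with an incompressible torus $T_0$ among its boundary components. We write
$\Delta(r,s)$ for the distance between two slopes on $T_0$ and $M(r)$ for the
Dehn filling along $r$. A surface $F$ that meets $T_0$ in circles of slope $r$
caps off to a surface $\wh F\subset M(r)$. A properly embedded surface is
\emph{essential} if it is geometrically incompressible and boundary
incompressible, and no component is boundary parallel or bounds a ball. A
one-sided essential surface need not be $\pi_1$-injective. A surface \emph{in
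$(M,T_0)$} has nonempty boundary, all of it on $T_0$. A manifold is
\emph{simple} if it has no essential sphere, disk, annulus or torus.
Hyperbolic manifolds are understood to have finite volume and toral boundary.

Two families of manifolds enter our main result. The first consists of the
hyperbolic manifolds $M_1,\dots,M_{14}$ of Gordon and Wu \cite{GW}, each of
which comes with a pair of toroidal slopes at distance $4$ or $5$. The
manifolds $M_1,M_2,M_3,M_{14}$ have two boundary tori and the others have one.
The second family consists of three graph manifolds:
\begin{itemize}
\item $G_1$ is obtained from $(\text{pair of pants})\times S^1$ by gluing two
boundary tori together so that their fibers meet once;
\item $G_2$ is the union of the Seifert space over an annulus with one cone
point of order $2$ and the twisted $I$-bundle over the Klein bottle, where the
fiber of the former meets the fiber of each of the two fibrations of the
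latter once;
\item $G_3$ is the Seifert space over a disk with cone points of orders $2,4$.
\end{itemize}

\begin{thm}\label{main}
Let $F_1,F_2$ be essential surfaces in $(M,T_0)$, each a punctured torus or a
punctured Klein bottle, with boundary slopes $r_1,r_2$. If
$\Delta=\Delta(r_1,r_2)\geq4$, then $\Delta\leq 8$ and one of the following
holds.
\begin{enumerate}
\item[(a)] $M$ is hyperbolic, $\bd M=T_0$, and each $M(r_i)$ is irreducible
and either is toroidal or has finite fundamental group. If $F_i$ is
$\pi_1$-injective, then so is $\wh F_i$, and $M(r_i)$ is toroidal.
\item[(b)] $T_0$ and an incompressible torus of $M$, possibly in $\bd M$,
cobound a copy of $M_1$, $M_2$, $M_3$ or $M_{14}$, and $r_1,r_2$ is its pair
of toroidal slopes.
\item[(c)] $\Delta=4$ and $M$ is $G_1$, $G_2$ or $G_3$. In the last case some
$F_i$ is a Klein bottle that is not $\pi_1$-injective.
\end{enumerate}
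\end{thm}

The hyperbolic manifolds with $\bd M=T_0$ and two toroidal fillings at
distance at least $4$ are known. There are four with $\Delta\geq6$ \cite{Go},
and those with $\Delta=4,5$ are $M_4,\dots,M_{13}$ and fillings of
$M_1,M_2,M_3,M_{14}$ \cite[Theorem 1.1]{GW}. For tori we therefore get a
complete list.

\begin{cor}\label{tori}
Two slopes $r_1,r_2$ with $\Delta\geq4$ are boundary slopes of essential
punctured tori in $(M,T_0)$ if and only if one of the following holds:
$M$ is hyperbolic, $\bd M=T_0$ and both $M(r_i)$ are toroidal; or $(M,r_1,r_2)$
is as in Theorem~\ref{main}(b); or $M$ is $G_1$ or $G_2$, with the slopes
described in \S\ref{last}.

If each torus has the fewest boundary components possible for its slope, then
one has at most $2$, and the other has at most $4$ unless $\Delta=4$ and
$M=M_6$. The bound $4$ is attained with $\Delta=5$.
\end{cor}

The same method lowers the bound $\Delta\leq5$ of Gordon and Litherland
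\cite{GL} for a planar surface and a torus to its optimal value. We call
$(M,T_0)$ \emph{cabled} if $T_0$ is a boundary component of a cable space
embedded in $M$.

\begin{cor}\label{planar}
Suppose that $(M,T_0)$ is not cabled. Then the boundary slopes of an essential
planar surface and of an essential punctured torus or Klein bottle in
$(M,T_0)$ are at distance at most $3$. This bound is sharp.
\end{cor}

The range $\Delta\geq6$ is due to Gordon \cite{Go} for tori.
Valdez-S\'anchez \cite{VS,VSc} admitted Klein bottles as well, for pairs that
are not cabled, and showed that $\Delta\leq8$ and that $\Delta\geq6$ forces the
associated tori to have at most two boundary components. Without a minimality
condition like that of Corollary~\ref{tori}, no such bound holds at $\Delta=5$
(see \S\ref{last}). The results for $\Delta=4,5$ in \cite{GW,L1,L2,L3} concern
Dehn fillings of hyperbolic manifolds, and the tori in them are assumed to be
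essential after capping off. This is a real restriction: an essential
meridional torus in the exterior of a knot in $S^3$, for example, never stays
essential. The next theorem removes it.

\begin{thm}\label{cap}
Let $M$ be hyperbolic, and let $r$ be a slope on $T_0$ such that $M(r)$ is
irreducible and boundary irreducible. Suppose that some essential orientable
surface $Q$ meets $T_0$ in $m$ circles of slope $s$, where
\[ m\,\Delta(r,s)>\tfrac83\,|\chi(Q)|. \]
Let $F$ be any connected essential orientable surface that meets $T_0$ in
$n\geq1$ circles of slope $r$. Then $\wh F$ is essential in $M(r)$, and the
core of the filling cannot be homotoped to cross $\wh F$ fewer than $n$ times.
\end{thm}

Here $F$ and $Q$ may meet other components of $\bd M$. If $\chi(\wh Q)\geq0$
then $|\chi(Q)|\leq m$, so the inequality holds as soon as $\Delta(r,s)\geq3$.

To prove Theorem~\ref{cap} we tube and compress a counterexample until all the
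arcs of the core on one side of it are parallel. This adapts the method of
\cite[Chapter 2]{CGLS}; see also \cite[\S4]{BCSZ}. We then count the number
$\beta$ of times that $Q$ meets a circle surrounding these arcs. The graphs of
intersection give $m\Delta\leq6|\chi(Q)|-2\beta$. Drilling out the circle makes
the $r$-filling reducible, and sutured manifold theory then gives
$m\Delta\leq|\chi(Q)|+\beta$. The closest earlier result is due to Boyer,
Gordon and Zhang \cite{BGZ}, who bound by $3$ the distance from a singular
slope of a closed essential surface to a toroidal filling slope.

Two points are left open. We do not know whether the conclusion of
Theorem~\ref{cap} holds when $Q$ is a punctured torus and $\Delta(r,s)=2$.
Also, we do not enumerate the manifolds in Theorem~\ref{main}(a) for which some
$M(r_i)$ has finite fundamental group. That filling contains the Klein bottle
$\wh F_i$, so these manifolds are covered by \cite{VS,L2,L3}, except when
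$\Delta=4$ and the other filling contains no Klein bottle.

Section~\ref{pre} collects the tools we borrow. Section~\ref{loose} proves
Theorem~\ref{cap}, and Section~\ref{four} deduces Theorem~\ref{main} and the
corollaries.

\section{Preliminaries}\label{pre}

We use the following standard fact without comment. In an irreducible manifold
whose boundary consists of incompressible tori, a connected orientable
incompressible surface is essential unless it is a sphere or is boundary
parallel; and a path in an essential orientable surface that is homotopic rel
endpoints into the boundary of the manifold is homotopic into the boundary of
the surface.

\subsection{Parallel edges}

Let $P\subset M$ be an embedded planar surface with one boundary circle in the
interior of $M$ and $k\geq1$ essential boundary circles on $T_0$. Let $Q$ be an
essential orientable surface transverse to $P$, with $\bd Q$ and $\bd P$
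meeting minimally on $T_0$. An \emph{internal edge} is an arc of $P\cap Q$
with both ends on $T_0$.

\begin{lem}[Gordon--Litherland]\label{parallel}
If $M$ is hyperbolic, then a family of internal edges that are mutually
parallel and consecutive in $Q$ has at most $k-1$ members.
\end{lem}

\begin{proof}
A family of $k$ such edges has exactly two ends on each circle of $P\cap T_0$.
It therefore forms disjoint cycles in the disk $\wh P$ that pass through all
the vertices, and an innermost cycle bounds a disk in $P$. If this cycle has
one edge, the edge is boundary parallel in both surfaces, contrary to the
minimality of $\bd P\cap\bd Q$. Otherwise the disk and the rectangles between
the edges show that $(M,T_0)$ is cabled, by \cite[Proposition 1.3 and
\S5]{GL}; see also \cite[Lemma 2.1]{Go}.
\end{proof}

\subsection{Handle additions}

Let $Z$ be a compact, connected, orientable 3-manifold and $\Gamma$ a union of
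disjoint circles in $\bd Z$. We call $(Z,\Gamma)$ \emph{sound} if $Z$ is
irreducible, each circle of $\Gamma$ is essential in $\bd Z$, and every
compressing disk of $\bd Z$ meets $\Gamma$ at least twice. The result of
attaching a 2-handle along a circle $c$ is denoted by $Z[c]$.

\begin{lem}\label{handle}
Let $(Z,\Gamma\cup c)$ be sound, and suppose that some compressing disk of
$\bd Z$ misses $\Gamma$. Assume that $\bd Z[c]$ contains no sphere and that the
circles of $\Gamma$ are essential in it. Then:
\begin{enumerate}
\item[(a)] for each compressing disk $D'$ of $\bd Z[c]$ there is a compressing
disk $D$ of $\bd Z$ with $D\cap(\Gamma\cup c)\subset D'\cap\Gamma$;
\item[(b)] $(Z[c],\Gamma)$ is sound;
\item[(c)] the cocore of the handle is not homotopic rel endpoints into
$\bd Z[c]\setminus\Gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is Wu's generalized handle addition lemma \cite{Wu1}, in the form of
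\cite[Lemma 3]{FHW}. Given (a), only the irreducibility of $Z[c]$ is needed
for (b).

We may assume that $\Gamma=\emptyset$. To see this, let $\Sigma$ be a once
punctured torus, and glue a copy of $\Sigma\times I$ along $\bd\Sigma\times I$
to a neighborhood of each circle of $\Gamma$. Call the result $Z^*$. Innermost
circles and outermost arcs of intersection with the gluing annuli show that
$(Z^*,c)$ is sound. Also $\bd Z^*$ is compressible, and both irreducibility and
(c) pass from $Z^*[c]$ to $Z[c]$. For $\Gamma=\emptyset$, part (b) is Jaco's
lemma \cite[Lemma 2.1.1]{CGLS}.

Suppose that the cocore $x$ is homotopic into a component $G$ of $\bd Z[c]$.
Let $C\subset Z$ be the characteristic compression body of the component of
$\bd Z$ that contains $c$. By (b), $C[c]$ is irreducible with incompressible
boundary, so it is $\pi_1$-injective in $Z[c]$. Its group is carried by
$G\cup x$. Hence $\pi_1(G)\to\pi_1(C[c])$ is an isomorphism, and
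$C[c]\cong G\times I$ by \cite[Theorem 10.2]{He}. Now $N(G\cup x)$ and $C$ form
a Heegaard splitting of $G\times I$ that separates its two boundary components
and has genus one more than $G$. By \cite{ST} it is stabilized. The only
nonseparating disk in $N(G\cup x)$ is the one bounded by $c$. So some disk in
$C$ meets $c$ once, contrary to soundness.
\end{proof}

\begin{lem}\label{two}
Suppose that $(Z,\Gamma\cup a\cup b)$, $(Z[a],\Gamma\cup b)$ and
$(Z[b],\Gamma\cup a)$ are sound. Suppose that $\bd Z$ has compressing disks
$E_a$ and $E_b$ missing $\Gamma\cup a$ and $\Gamma\cup b$ respectively, and
that every compressing disk of $\bd Z[b]$ meets $\Gamma$. Then some disk in $Z$
misses $\Gamma$ and meets each of $a$ and $b$ exactly once.
\end{lem}

\begin{proof}
The circle $\bd E_b$ bounds a disk in $\bd Z[b]\setminus\Gamma$. This disk
contains both ends of the handle, since $E_b$ is essential and $b$ bounds no
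disk in $Z$. As $Z[b]$ is irreducible, $E_b$ splits $Z$ into a copy of $Z[b]$
and the exterior $V$ of a knot in $S^3$ with meridian $b$.

We use the standard description of the disks in a compression body with one
1-handle. If $V$ is not a solid torus, then $E_b$ is the only compressing disk
of $\bd Z\setminus\Gamma$ up to isotopy. It is then isotopic to $E_a$ and can
be made disjoint from $a\cup b$, contrary to soundness. So $V$ is a solid
torus. Its meridian disk $D$ is the only nonseparating compressing disk of
$\bd Z\setminus\Gamma$, and each separating one cuts off a solid torus whose
meridian disk is isotopic to $D$.

In minimal position $D$ meets $b$ once, so by soundness it meets $a$ in
$p\geq1$ points. Thus $E_a$ cuts off a solid torus around which $a$ winds $p$
times, and $Z[a]$ contains a punctured lens space of order $p$. Since $Z[a]$
is irreducible, $p=1$.
\end{proof}

\subsection{Reducible fillings}

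The next lemma comes from Gabai's proof of \cite[Theorem 1.8]{Ga} and
Scharlemann's parameterizing surfaces. For atoroidal manifolds it is in
substance an inequality of Lackenby \cite{La}.

\begin{lem}\label{sutured}
Let $Y$ be a compact, connected, orientable, irreducible 3-manifold whose
boundary consists of $T_0$ and one or more other tori. Assume that $Y(r)$ is
reducible, and that every submanifold of $Y$ bounded by $T_0$ and one other
torus is a product. Let $Q\subset Y$ be an orientable surface without sphere or
disk components that meets $T_0$ in $m$ circles of slope $s$. If no path in $Q$
between two distinct such circles is homotopic rel endpoints into $T_0$, then
$m\,\Delta(r,s)\leq-\chi(Q)$.
\end{lem}

\begin{proof}
Regard $Y$ as a taut sutured manifold with toral sutures. We use the following
facts from \cite[\S\S3, 4, 7]{Sc}. There is a taut sutured manifold hierarchy
$Y=Y_0,Y_1,\dots,Y_n$, along surfaces $S_i$ disjoint from $T_0$, that respects
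$Q$ and ends with $H_2(Y_n,\bd Y_n\setminus T_0)=0$. If $Y_n(r)$ is taut then so
is $Y(r)$. The hierarchy turns $Q$ into a surface $Q_n\subset Y_n$ by
isotopies, cuts, compressions, boundary compressions and deletions of trivial
components, all away from $T_0$. The index
\[ I(R)=-2\chi(R)+|\bd R\cap\text{annular sutures}| \]
is nonnegative on each component $R$ of $Q_n$, and $I(Q_n)\leq-2\chi(Q)$.

By the homological condition, the components of $Y_n$ are balls, except for
one component $H$ bounded by $T_0$ and a torus $T'$. By hypothesis $H$ is a
product, so $T'\not\subset\bd Y$. The torus $T'$ carries sutures. Otherwise it
would be a separating closed component of some $S_i$, or it would contain a
subsurface of $R_\pm$ bounded by circles of some $\bd S_i$, and the definition
of a hierarchy excludes both. The sutures on $T'$ are essential because $H$ is
taut, and there are at least two. Since $Y(r)$ is reducible, the solid torus
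$H(r)$ is not taut. So the sutures have slope $r$.

Every path in $H$ with ends on $T_0$ is homotopic into $T_0$. Hence the $m$
circles of $Q_n\cap T_0$ lie on distinct components $R$ of $Q_n$. For each of
these, $\bd R\cap T'$ is homologous to $\pm s$. Thus $\chi(R)\leq0$ and
$I(R)\geq2\Delta(r,s)$, and the lemma follows on summing.
\end{proof}

\subsection{Exceptional fillings}

\begin{lem}\label{known}
Let $M$ be hyperbolic, let $\Delta(r,s)\geq4$, and suppose that $M(r)$ is not
simple.
\begin{enumerate}
\item[(a)] If $M(s)$ is not simple, or is closed and contains a Klein bottle,
then $M(r)$ is irreducible and boundary irreducible (see the survey
\cite{Go2}, and \cite{Oh}).
\item[(b)] If $M(s)$ is not simple and $\bd M\neq T_0$, then $M$ is $M_1$,
$M_2$, $M_3$ or $M_{14}$, and $r,s$ is its pair of toroidal slopes
(\cite[Corollary 1.4]{GW}).\qed
\end{enumerate}
\end{lem}

\section{Loose pieces}\label{loose}

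In this section $M$ is hyperbolic and $N=M(r)$ is irreducible and boundary
irreducible. Let $K\subset N$ be the core of the filling.

\subsection{Strings}

An \emph{$r$-surface} is an essential orientable surface in $M$, possibly
disconnected, that meets $T_0$ in a nonempty family of circles of slope $r$.
Let $X\subset M$ be a compact connected submanifold whose frontier is an
$r$-surface $F$. The annuli of $X\cap T_0$ are the \emph{strings} of $X$. We
write $\mA$ for the set of strings and $c_a$ for the core of $a\in\mA$.

For $J\subset\mA$, let $X_J\subset N$ be obtained from $X$ by attaching
2-handles along the strings in $J$. The cocores of these handles are arcs of
$K$. Let $\Gamma_J$ consist of the cores of all annuli of $X\cap\bd M$ that are
not in $J$, and put $\wh X=X_{\mA}$. We call $X$ a \emph{piece} if either
$\wh F$ has no sphere component or $\wh X$ is a ball.

In a piece, each circle of $\Gamma_J$ is essential in $\bd X_J$. Indeed, those
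on $\bd N$ are essential in $N$, and an inessential $c_a$ would make
$\bd\wh X$ disconnected with a sphere component. Moreover, $\bd X_J$ contains
no sphere unless $X_J=\wh X$ is a ball. Finally, $(X,\Gamma_\emptyset)$ is
sound, because $F$ is essential.

A piece is \emph{loose} if there are $J\subset\mA$ and $a\in\mA\setminus J$
such that
\begin{equation}\label{eqloose}
\text{every compressing disk of $\bd X_J$ meets $\Gamma_{J\cup\{a\}}$.}
\end{equation}

\begin{lem}\label{tight}
If the piece $X$ is not loose, then $\wh X$ is not a ball, $\wh F$ is
incompressible in $\wh X$, and no arc of $K\cap\wh X$ is homotopic in $\wh X$,
rel endpoints, into $\wh F$.
\end{lem}

\begin{proof}
By Lemma~\ref{handle}(b) and induction, $(X_J,\Gamma_J)$ is sound for all
$J\neq\mA$. Let $a$ be any string and $J=\mA\setminus\{a\}$. If $\wh X$ were a
ball, then $X_J$ would be a knot exterior with compressible boundary and
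meridian $c_a$. Some disk would then meet $c_a$ once, contrary to soundness. So
Lemma~\ref{handle} applies to the last handle as well, and its parts (b) and
(c) give the result.
\end{proof}

\begin{lem}\label{find}
Let $F$ be an $r$-surface that is trivial in $H_2(M,\bd M;\mathbb Z/2)$ and has
$2k$ circles on $T_0$. If some component of $\wh F$ is a sphere or is not
$\pi_1$-injective in $N$, then there is a loose piece with at most $k$ strings.
\end{lem}

\begin{proof}
A sphere component of $\wh F$ bounds a ball in $N$, and the part of $M$ in this
ball is a piece. If there is no sphere component, then by the loop theorem
$\wh F$ compresses in $\wh X$, where $X$ is the closure of some component of
$M\setminus F$. Since $F$ is incompressible, $X$ meets $T_0$, so it is a piece.
In both cases the piece is loose by Lemma~\ref{tight}. Its frontier is a union
of components of $F$, so it has at most $k$ strings.
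\end{proof}

\subsection{A loose piece with fewest strings}

\begin{prop}\label{structure}
Suppose that $M$ contains a loose piece. Then there are a submanifold
$X_0\subset M$ disjoint from $T_0$, with essential frontier $S$, and a
connected planar surface $P$ properly embedded in $\overline{M\setminus X_0}$,
such that:
\begin{enumerate}
\item[(a)] $\bd P$ consists of an essential circle $\gamma\subset S$ and
$k\geq1$ circles of slope $r$ on $T_0$;
\item[(b)] the frontier $F$ of $X_0\cup N(P)$ is essential.
\end{enumerate}
\end{prop}

\begin{proof}
Choose a loose piece $X$ whose number $k$ of strings is least, and let $F$ be
its frontier.

\begin{claim}\label{c1}
If $J$ and $a$ satisfy \eqref{eqloose}, then $J\cup\{a\}=\mA$.
\end{claim}

Let $F_a$ be the surface $F\cup a$, pushed into $X$. No component of $\wh F_a$
is a sphere. The circle $c_a$ is essential in $\wh F_a$ but bounds a disk in
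$N$. Compress $F_a$ maximally, along disjoint disks on the side away from $F$,
and call the result $F'$. Then $F'$ is the frontier of a submanifold in which
it is incompressible, and from which a copy of $X$ is recovered by adding
1-handles. So each component of $F'$ is $\pi_1$-injective in $X$, and hence
in $M$.

By \eqref{eqloose}, the boundary of each disk we used bounds a disk in
$\bd X_J$. This disk contains no circle of $\Gamma_J$. It therefore lies in
$\wh F_a$, and the only caps it contains are ends of strings in $J$.
Consequently each component $R$ of $F_a$ gives a component $R'$ of $F'$ such
that $\wh R'$ is obtained from $\wh R$ by replacing some disks with other
disks. The surfaces $\wh R$ and $\wh R'$ are homeomorphic and induce the same
homomorphism to $\pi_1(N)$, and $R'$ keeps every boundary circle of $R$ that
does not lie on a string of $J$.

Discard the spheres and the boundary parallel components of $F'$. What remains
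is essential and trivial in $H_2(M,\bd M;\mathbb Z/2)$. No $R'$ that meets $T_0$
is discarded, as $\wh R'$ is not a sphere. Nor is the $R'$ that comes from the
component containing $a$. Indeed, for this one $\wh R'$ is not
$\pi_1$-injective in $N$, and $R'$ is not a torus parallel to $T_0$ because it
misses $F$.

If some string lies outside $J\cup\{a\}$, we have produced an $r$-surface as in
Lemma~\ref{find} with at most $2k-2$ circles on $T_0$. This contradicts the
choice of $X$, and proves Claim~\ref{c1}.

\medskip
Fix a string $a$ such that \eqref{eqloose} holds for $J=\mA\setminus\{a\}$.

\begin{claim}\label{c2}
For each string $b\neq a$ and each $J\subset\mA\setminus\{a,b\}$, some disk in
$X_J$ meets $\Gamma_J$ in exactly two points, one on $c_a$ and one on $c_b$.
\end{claim}

By Claim~\ref{c1}, Lemma~\ref{handle} applies to every handle addition that
leaves at least one string unfilled. In particular $(X_J,\Gamma_J)$ is sound
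for all $J\neq\mA$. Claim~\ref{c1} and the choice of $a$ also show that
$Z=X_{\mA\setminus\{a,b\}}$, with the circles $\Gamma_{\mA}$, $c_a$, $c_b$,
satisfies the hypotheses of Lemma~\ref{two}. This gives the required disk in
$Z$. Now remove handles one at a time, using Lemma~\ref{handle}(a). We get a
compressing disk of $\bd X_J$ that meets $\Gamma_J$ in a subset of the same two
points, and by soundness it meets both. This proves Claim~\ref{c2}.

\medskip
Let $D$ be a disk as in Claim~\ref{c2}. A regular neighborhood of
$a\cup D\cup b$ in $X_J$ is a product $(\text{pair of pants})\times I$, whose
vertical annuli are $a$, $b$ and its frontier. The closure of its complement
is homeomorphic to $X_{J\cup\{b\}}$, with the frontier playing the role of $a$.
Starting from $J=\emptyset$ and doing this $k-1$ times, we obtain
\[ X=X_0\cup_A(P\times I),\qquad (X_0,A)\cong(X_{\mA\setminus\{a\}},a). \]
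Here $P$ is planar, and $\bd P\times I$ consists of the annulus $A$ and the $k$
strings. (If $k=1$, then $P\times I$ is a collar of $a$.) Identify $P$ with its
middle level, and let $\gamma$ be the core of $A$.

The circle $\gamma$ is essential in the frontier $S$ of $X_0$, and $S$ is
incompressible in $X_0$ by \eqref{eqloose}. Hence $A$ is incompressible, and
$S$ is $\pi_1$-injective in $X$ and in $M$. The component of $S$ containing
$\gamma$ compresses in $N$ and can be pushed off $F$, so it is not boundary
parallel. The other components of $S$ are components of $F$. Thus $S$ is
essential.
\end{proof}

\subsection{Two inequalities}

Let $X_0,S,P,\gamma,F$ be as in Proposition~\ref{structure}. Let $Q$ be an
essential orientable surface that meets $T_0$ in $m$ circles of slope
$s\neq r$, and write $\Delta=\Delta(r,s)$. Isotope $Q$, transverse to
$S\cup P$, so as to minimize, in this order: the number of points of
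$\bd Q\cap(S\cup P)$; the number
\[ \beta=|Q\cap\gamma|; \]
and the number of circles in $Q\cap S$ and $Q\cap P$.

\begin{lem}\label{upper}
$m\Delta\leq6|\chi(Q)|-2\beta$.
\end{lem}

\begin{proof}
The graph $\Theta=Q\cap(S\cup P)$ has $\beta$ trivalent vertices, and it cuts
$Q$ into \emph{faces}. A face lies either in $X_0$, whose frontier is $S$, or
in the complement of $X_0\cup N(P)$, whose frontier is $F$. Let $t(f)$ be the
number of \emph{corners} of a face $f$, that is, of arcs of $f\cap\bd M$.

We first check that a disk face $f$ has $t(f)\geq2$. If not, $f$ meets $S$ or
$F$ in a single arc or circle, which cuts a disk $D$ off that essential
surface. In the case of an arc, the corner of $f$ leaves a boundary circle and
returns to it on the same side, contrary to the first minimality condition.
In the case of a circle, $D$ contains no entire copy of $\gamma$, since
$\gamma$ is essential in $M$. If $D$ meets a copy of $\gamma$, an outermost arc
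cuts off a disk in $S$ or $P$ between $\gamma$ and $Q$, and an isotopy across it
reduces $\beta$. Otherwise an isotopy across the ball bounded by $f\cup D$
removes a circle of intersection.

Thus $\iota(f)=\frac12t(f)-\chi(f)\geq0$ for every face. The graph $\Theta$ has
$t=\sum t(f)$ endpoints on $\bd Q$, so $\chi(\Theta)=(t-\beta)/2$. Since
$\chi(Q)=\chi(\Theta)+\sum\chi(f)-t$, we get
\begin{equation}\label{euler}
0\leq\sum_f\iota(f)=|\chi(Q)|-\beta/2 .
\end{equation}

Let $e$ be the number of internal edges, and let $b\leq\beta$ be the number of
arcs of $P\cap Q$ that run from $T_0$ to $\gamma$. Let $e(f)$ and $b(f)$ count
the occurrences of arcs of these two kinds along $\bd f$. Call $f$ a
\emph{bigon} if it is a disk with $t(f)=e(f)=2$. Every other face satisfies
\begin{equation}\label{face}
e(f)\leq6\iota(f)+b(f)/2 .
\end{equation}
Indeed, if $f$ is not a disk or $t(f)\geq3$, then $e(f)\leq t(f)\leq6\iota(f)$.
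If $f$ is a disk with $t(f)=2$ and $e(f)=1$, then both corners lie on $T_0$.
The remaining side of $f$ then begins and ends with an arc from $T_0$ to
$\gamma$, so $b(f)=2$.

The bigons group the internal edges into $\varphi$ parallel families. No family
closes up, since $M$ has no essential annulus. So each family has two sides on
faces that are not bigons, and \eqref{euler} and \eqref{face} give
$2\varphi\leq6|\chi(Q)|-3\beta+b$. By Lemma~\ref{parallel},
$e\leq(k-1)\varphi$. Counting the points of $P\cap Q\cap T_0$, we conclude that
\[
km\Delta=2e+b\leq(k-1)\bigl(6|\chi(Q)|-3\beta\bigr)+kb
\leq k\bigl(6|\chi(Q)|-2\beta\bigr).\qedhere
\]
\end{proof}

\begin{lem}\label{lower}
$m\Delta\leq|\chi(Q)|+\beta$.
\end{lem}

\begin{proof}
We first choose a link $L$ disjoint from $P\cup Q$. If $\bd M\neq T_0$, let
$L=\emptyset$. If $\bd M=T_0$, then $S$ is closed and $\chi(S)<0$, so some
component of $S\setminus Q$ carries a nonabelian free subgroup of $\pi_1(M)$.
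The axes of the loxodromic elements of this subgroup do not form a locally
finite family, so they do not all cover one closed geodesic. Take two loops in
this component that are homotopic to multiples of distinct closed geodesics.
Push them slightly into $X_0$ to form $L$.

Let $Y$ be the exterior of $\gamma\cup L$ in $M$. It is irreducible, because
each component of $\gamma\cup L$ is homotopically nontrivial. The boundary of a
neighborhood of the disk $\wh P$ is a sphere that separates $\gamma$ from the
nonempty set $L\cup\bd N$. So $Y(r)$ is reducible.

Let $H\subset Y$ be bounded by $T_0$ and a torus $T'$, which we may take in the
interior of $Y$. The other side $H'$ of $T'$ in $M$ contains
$\gamma\cup L\cup\bd N$. If $T'$ compresses in $M$, then $H'$ is a solid torus
or lies in a ball; so $\bd N=\emptyset$, and we contradict the choice of $L$.
If $H'$ is a collar of a torus of $\bd N$, that torus compresses in $N$,
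because $\gamma$ is nontrivial in $M$ and trivial in $N$. Since $M$ is
atoroidal, it follows that $H$ is a collar of $T_0$.

The surface $Q\cap Y$ has Euler characteristic $\chi(Q)-\beta$. It satisfies
the condition on paths in Lemma~\ref{sutured}, since $Q$ is essential in $M$.
That lemma gives the inequality.
\end{proof}

\subsection{Proof of Theorem~\ref{cap}}

If $M$ contained a loose piece, then adding the inequality of
Lemma~\ref{upper} to twice that of Lemma~\ref{lower} would give
$3m\Delta\leq8|\chi(Q)|$. So no piece is loose.

Let $F$ be a connected $r$-surface. Spheres in $N$ separate, so $\wh F$ is not
a sphere by Lemma~\ref{find}. The components of the exterior of $F$ in $M$ are
therefore pieces. By Lemma~\ref{tight}, $\wh F$ is incompressible, and a lift of
$K$ to the universal cover of $N$ traces a path without backtracking in the
tree dual to $\wh F$. Hence $K$ acts on this tree with translation length $n$,
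and every loop homotopic to $K$ crosses $\wh F$ at least $n$ times. In
particular $\wh F$ is not boundary parallel, so it is essential.\qed

\medskip
For Klein bottles that are not $\pi_1$-injective we need a variant.

\begin{lem}\label{finite}
In Theorem~\ref{cap}, the existence of $Q$ may be replaced by the assumption
that $\pi_1(M(s))$ is finite and $\Delta(r,s)\geq2$.
\end{lem}

\begin{proof}
It is enough to exclude loose pieces. If there is one, let $S_0$ be the
component of $S$ that contains $\gamma$, pushed off $F$. It is closed, and it
compresses in both $M(r)$ and $M(s)$. If no incompressible annulus joins $S_0$
to $T_0$, then any two slopes that compress $S_0$ are at distance at most $1$
\cite{Wu2}. If there is such an annulus, its slope on $T_0$ is $r$; otherwise
an outermost arc of its intersection with $F$ would boundary compress $F$.
Every slope that compresses $S_0$ is within distance $1$ of the slope of the
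annulus \cite[Theorem 2.4.3]{CGLS}. In both cases $\Delta(r,s)\leq1$.
\end{proof}

\section{Boundary slopes at distance at least four}\label{four}

Let $F_1,F_2$ be as in Theorem~\ref{main}, with $\Delta\geq4$.

We may assume that $\bd M$ consists of incompressible tori. To arrange this,
cut $M$ along a maximal family of compressing disks for $\bd M$ and keep the
component that contains $T_0$; each $F_i$ can be isotoped into it. Then glue to
each boundary component of genus at least $2$ a simple manifold whose remaining
boundary consists of three tori \cite{My}. The $F_i$ stay essential. The JSJ
tori of the result miss the added manifolds, and a JSJ component that contains
one of these is hyperbolic with at least three boundary tori. So each
conclusion of Theorem~\ref{main} for the new manifold implies the same
conclusion for $M$.

Let $M_0$ be the JSJ component that contains $T_0$, and let
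$M'=\overline{M\setminus M_0}$. When $M_0$ lies on both sides of a JSJ torus, a
product neighborhood of that torus is a component of $M'$.

\subsection{The hyperbolic case}\label{hyp}

Suppose that $M_0$ is hyperbolic. For use in Corollary~\ref{planar}, we also
allow $F_1$ to be planar here. Isotope $F_i$ to meet the frontier of $M_0$
minimally. This cuts $F_i$ into incompressible surfaces, and those that miss
$T_0$ have $\chi\leq0$. So some component $F_i^0$ of $F_i\cap M_0$ meets $T_0$
and has $\chi(\wh F_i^0)\geq0$, with strict inequality if $F_i$ is planar.

\begin{lem}\label{hyplem}
Each $M_0(r_i)$ is irreducible and boundary irreducible, and either is not
simple or has finite fundamental group. The conclusion of Theorem~\ref{cap}
holds for $M_0$ and each slope $r_i$.
\end{lem}

\begin{proof}
For each $i$, at least one of the following holds:
\begin{enumerate}
\item[(i)] some connected essential orientable surface $Q\subset M_0$ meets
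$T_0$ in slope $r_i$ and has $\chi(\wh Q)\geq0$;
\item[(ii)] $M_0(r_i)$ is closed, has finite fundamental group and contains a
Klein bottle.
\end{enumerate}
Indeed, if $F_i^0$ is orientable, take $Q=F_i^0$. If $M_0(r_i)$ is not simple,
take the first of the types sphere, disk, annulus, torus that occurs as an
essential surface in it; a surface of that type which meets the core minimally
gives (i). In the remaining case $\wh F_i^0$ is one-sided, and the frontier of
its neighborhood is inessential in the simple manifold $M_0(r_i)$. This forces
$M_0(r_i)$ to be closed with finite fundamental group. Then $F_i^0=F_i$, and
(ii) holds.

Let $\{i,j\}=\{1,2\}$. By Theorem~\ref{cap} in case (i), and by
Lemma~\ref{finite} in case (ii), the conclusion of Theorem~\ref{cap} holds for
$r_j$ provided $M_0(r_j)$ is irreducible and boundary irreducible. In
particular, if $M_0(r_j)$ is simple then (i) fails for $r_j$, so (ii) holds.
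Thus each filling either is not simple or satisfies (ii). By
Lemma~\ref{known}(a), both are irreducible and boundary irreducible.
\end{proof}

It follows that $\wh F_i^0$ is neither a sphere nor a disk, so $F_1$ is not
planar. If $\bd M_0\neq T_0$, then neither filling is simple, and
Lemma~\ref{known}(b) gives Theorem~\ref{main}(b). If $\bd M_0=T_0$, then $M=M_0$
and Lemma~\ref{hyplem} gives Theorem~\ref{main}(a). Here, for a
$\pi_1$-injective Klein bottle, we apply the lemma to the frontier of its
regular neighborhood. In case (a) both slopes are exceptional, so
$\Delta\leq8$ by \cite{LM}.

\subsection{The Seifert fibered case}\label{seif}

Suppose that $M_0$ is Seifert fibered over an orbifold $B$, and let $\phi$ be
the slope of the fiber on $T_0$. The next lemma is standard for two-sided
surfaces.

\begin{lem}\label{horizontal}
Let $F$ be a connected essential surface in $(M,T_0)$ with $n$ boundary
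circles, whose slope is at distance $p\geq1$ from $\phi$. After an isotopy,
$F\cap M_0$ is horizontal and $F\cap M'$ is essential in $M'$. Consequently
\[ \chi(\wh F)=np\bigl(\chi(B)+1/p\bigr)+\chi(F\cap M'),
\qquad \chi(F\cap M')\leq0 . \]
\end{lem}

\begin{proof}
Choose disjoint essential vertical annuli, with boundary on $T_0$, that cut
$M_0$ into fibered solid tori and collars of the tori of
$\bd M_0\setminus T_0$. In minimal position $F$ meets these annuli in spanning
arcs. Cutting $M$ along them turns $F$ into an incompressible surface $F^*$
whose boundary is transverse to the fibers. Each new boundary torus contains a
vertical annulus of $T_0$. A boundary compressing disk for $F^*$ can therefore
be slid until it meets that torus in an arc of a fiber in $T_0$, and it then
boundary compresses $F$. So $F^*$ is essential. In particular it meets the
solid tori in meridian disks, and no collar ends on $\bd M\setminus T_0$. The
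lemma follows.
\end{proof}

Put $p_i=\Delta(r_i,\phi)$. At least one $p_i$ is nonzero. If $\chi(B)=0$, then
$M=M_0$ and the corresponding $F_i$ would have $\chi(F_i)=0$. Hence, whenever
$p_i\neq0$,
\begin{equation}\label{base}
-1/p_i\leq\chi(B)<0,
\end{equation}
with equality on the left exactly when every component of $F_i\cap M'$ is an
annulus or a M\"obius band. The only base orbifolds with
$-1/4\leq\chi(B)<0$ are $D^2(2,4)$ and $D^2(2,3)$, and for these $M'$ is empty.
Therefore
\begin{equation}\label{large}
p_i\geq4\ \Longrightarrow\ (B,p_i)=(D^2(2,4),4)\ \text{ or }\ (D^2(2,3),6).
\end{equation}

\begin{case}
One of the slopes, say $r_1$, equals $\phi$.
\end{case}

Then $\Delta=p_2$, so \eqref{large} applies and $M=M_0$. An essential
orientable surface of slope $\phi$ in $M$ is a vertical annulus. So $F_1$ is a
Klein bottle that is not $\pi_1$-injective. If $B=D^2(2,3)$, then
$M(\phi)=L(2,1)\#L(3,1)$. The nonzero class in $H^1(M(\phi);\mathbb Z/2)$ has
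nonzero cube, so every one-sided closed surface in $M(\phi)$ has odd Euler
characteristic. This rules out $\wh F_1$. Thus $M=G_3$ and $\Delta=4$.

\medskip
From now on $p_1,p_2\geq1$. For a torus $T\subset\bd M_0\setminus T_0$, let
$\Delta_T$ be the distance between the slopes of $F_1$ and $F_2$ on $T$, and let
$p_{1T},p_{2T}$ be their distances from the fiber. Write slopes as fractions
with the fiber at $\infty$. The sum of the boundary slopes of a horizontal
surface does not depend on the surface \cite[\S2.1]{Ha}. Hence
\begin{equation}\label{sum}
\frac{\Delta}{p_1p_2}\leq\sum_T\frac{\Delta_T}{p_{1T}\,p_{2T}},
\end{equation}
with equality if there is only one $T$. In particular there is at least one
$T$. By \eqref{base}, either $\chi(B)=-1$ or $B$ is an annulus with one cone
point.

Recall that the slope on $T$ of an essential annulus or M\"obius band in $M'$
is the fiber of a Seifert fibration of the JSJ component of $M'$ at $T$. If two
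such slopes differ, the component of $M'$ is therefore $T^2\times I$ or the
twisted $I$-bundle over the Klein bottle. In the latter case the two slopes are
at distance $1$.

\begin{case}
$\chi(B)=-1$.
\end{case}

Then $p_1=p_2=1$, and each $F_i\cap M'$ consists of annuli and M\"obius bands.
There are at most two tori $T$, so \eqref{sum} gives $\Delta_T\geq2$ for one of
them. Hence $M'=T^2\times I$ and $B$ is a pair of pants. Let
$\phi',\phi''\in H_1(M')$ be the fibers coming from its two ends, and let
$d=\Delta(\phi',\phi'')\geq1$. The surface $F_i\cap M_0$ has equally many
boundary circles on the two ends, so its slope there is equidistant from
$\phi'$ and $\phi''$. The slopes of $F_1$ and $F_2$ are thus proportional to
$\phi'+\phi''$ and $\phi'-\phi''$, in some order. Each term on the right of
\eqref{sum} is then $2d/d^2$, so $\Delta\leq4/d$. Therefore $d=1$, $\Delta=4$
and $M=G_1$.

\begin{case}
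$B$ is an annulus with one cone point, of order $q$.
\end{case}

By \eqref{base}, either $p_i=1$ or $p_i=q=2$. If $p_i=1$, then $M_0(r_i)$ is a
solid torus that meets $\wh F_i$ in meridian disks. So $p_{iT}=q$, and
$F_i\cap M'$ is an essential punctured torus or Klein bottle. If $p_i=2$, then
$M_0(r_i)$ fibers over $D^2(2,2)$ and meets $\wh F_i$ in horizontal annuli. So
$p_{iT}=1$, and $F_i\cap M'$ consists of annuli and M\"obius bands.

If $p_1=p_2=1$, then \eqref{sum} gives $\Delta_T=q^2\Delta\geq16$. This
contradicts Theorem~\ref{main} for $(M',T)$, which we may assume by induction
on the number of JSJ tori.

If $p_1=1$ and $p_2=2$, then $\Delta_T=\Delta$, and $\Delta$ is odd because
$r_2\equiv\phi\pmod 2$. The slope of $F_2$ on $T$ is a fiber of the JSJ
component of $M'$ at $T$. Applying \eqref{large} to $F_1\cap M'$ gives
$\Delta_T\in\{4,6\}$, a contradiction.

If $p_1=p_2=2$, then $\Delta=4\Delta_T$. So $M'$ is the twisted $I$-bundle and
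$\Delta=4$. Since $p_{1T}=p_{2T}=1$, we have $M=G_2$.

\medskip
This completes the proof of Theorem~\ref{main}.\qed

\subsection{Examples and proofs of the corollaries}\label{last}

We first exhibit the surfaces in the three graph manifolds.

For $G_1$, choose section and fiber classes $\mu_j,\lambda_j$ on the three
boundary tori of $(\text{pair of pants})\times S^1$ so that the gluing is
$\mu_1\mapsto\lambda_2$, $\lambda_1\mapsto\mu_2$. For $\epsilon=\pm1$ there is a
horizontal pair of pants with boundary slopes $\mu_0-2\epsilon\lambda_0$,
$\mu_1+\epsilon\lambda_1$ and $\mu_2+\epsilon\lambda_2$, and it closes up in
$G_1$. This example appears in \cite[\S3.4]{VS}.

For $G_2$, each of the two fiber slopes of the twisted $I$-bundle is the slope
of two boundary circles of a horizontal pair of pants in $M_0$. Close up each
pair of pants with an essential annulus of the $I$-bundle. In both $G_1$ and
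$G_2$ we obtain two $\pi_1$-injective once punctured tori or Klein bottles with
slopes at distance $4$, and \S\ref{seif} shows that this is the only pair of
slopes. The frontier of a neighborhood of such a Klein bottle is an essential
twice punctured torus.

In $G_3$, the horizontal surface is a once punctured torus whose slope is at
distance $4$ from $\phi$. A regular fiber bounds a once punctured Klein bottle
in a neighborhood of the fiber of order $4$, and a vertical annulus extends
this surface to $T_0$. It is essential, since a compression or boundary
compression would produce an essential disk, a projective plane, or a M\"obius
band of slope other than $\phi$.

\begin{proof}[Proof of Corollary~\ref{tori}]
The conditions are necessary by Theorem~\ref{main}. Conversely, a toroidal
slope of a hyperbolic manifold is the boundary slope of an essential punctured
torus, and in case (b) this torus remains essential in $M$. The manifolds $G_1$
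and $G_2$ were treated above.

For the bounds it suffices to find one suitable pair of tori. In $G_1$ and
$G_2$, and when $\Delta\geq6$ \cite{Go}, there is a pair with at most two
boundary circles each. For hyperbolic manifolds with $\Delta=4,5$, Gordon and
Wu show that one of their minimal tori has at most two boundary circles. So
does the other, except in $M_6$, and in $M_4,M_5,M_7,M_8,M_9$, where it has four
\cite[Propositions 11.9, 11.10, 14.7 and 16.8]{GW}. This covers case (b) too.
Finally, $M_5$ has $\Delta=5$, and by Theorem~\ref{main}(a) all essential
punctured tori with its two slopes cap off to essential tori. So the number
four cannot be lowered there.
\end{proof}

The minimality assumption in Corollary~\ref{tori} is needed when $\Delta=5$.
The manifold $M_3$ has an annular filling along one of its two toroidal slopes
\cite{GW2}, and so contains an essential punctured annulus with that slope.
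Take $j$ parallel copies of it. Glue $\Sigma\times S^1$ to the second boundary
torus of $M_3$, where $\Sigma$ has large genus and one boundary circle, so that
the $2j$ circles on that torus become fibers. Disjoint essential vertical
annuli join the copies into one $\pi_1$-injective punctured torus or Klein
bottle. This yields a pair that is not cabled, with $\Delta=5$ and an essential
punctured torus with at least $j$ boundary circles.

\begin{proof}[Proof of Corollary~\ref{planar}]
Let $F_1$ be the planar surface, and suppose that $\Delta\geq4$. By
\S\ref{hyp}, $M_0$ is Seifert fibered. It is not $T^2\times I$, and since
$(M,T_0)$ is not cabled, none of its fibrations has a singular fiber. So
$\chi(B)\leq-1$. Lemma~\ref{horizontal} then gives $r_1=\phi$ and $p_2\leq1$,
whence $\Delta\leq1$, a contradiction. The bound is attained by a hyperbolic
manifold with a reducible and a toroidal filling at distance $3$ \cite{BZ}.
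\end{proof}

\end{document}
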